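# The Bounding Factor Without Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

An observed relative risk can overstate the causal relative risk when a confounder is unmeasured. Ding and VanderWeele showed that the overstatement is at most a bounding factor depending on two sensitivity parameters, whatever the form of the confounder. Their proof reduces the problem to a binary confounder, maximizes over its prevalence in two cases, and then combines subpopulations through a harmonic mean. This note replaces that argument by a single identity. Each sensitivity parameter says that a certain quantity is nonnegative, and the product of the two quantities, summed over the confounder, gives the bound. The proof covers arbitrary confounders and treats the exposed, the unexposed and the whole population together. It uses no calculus, no case distinction and no auxiliary lemma. The identity also shows that the bound is sharp and determines every case of equality.

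## 1. Introduction

Causal conclusions from observational studies depend on how much of an association could be due to confounders that were not measured. Cornfield et al. [1] and Schlesselman [2] gave necessary conditions for a binary confounder to account for an association. Ding and VanderWeele [3] obtained a sharp joint condition that allows any number and type of confounders, interaction with the exposure, and a nonzero causal effect. Their inequality is the basis of the E-value [4], and it has been carried over to mediation [5], principal stratification [6] and contagion [7].

The inequality is simple to state, but its proof in [3] is indirect. It has five steps:

1. The confounder is replaced by a binary one supported on the largest and smallest risks.
2. The ratio of the two resulting prevalences is bounded.
3. A derivative calculation locates the worst prevalence, in two separate cases.
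4. A second derivative calculation shows that the answer is monotone in the sensitivity parameters.
5. A harmonic mean identity passes from the two exposure groups to the whole population.

This note proves the same theorem by multiplying two nonnegative quantities and summing, which replaces the first four steps. The fifth becomes the cancellation of a common factor. No result from [3] or elsewhere is used. The theorem is Ding and VanderWeele's, and the contribution here is the proof.

## 2. Main Result: The Bounding Factor From One Product

Consider a binary exposure $E$, a binary outcome $D$ and an unmeasured confounder $U$. All probabilities are conditional on a fixed level of the measured covariates. This section takes $U$ to be categorical, and Appendix 1 gives the complete proof for arbitrary $U$.

Write $F_e(k)=\mathrm P(U=k\mid E=e)$ for the distribution of the confounder in exposure group $e$. Write
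$$
r(k)=\mathrm P(D=1\mid E=0,U=k),\qquad r^*(k)=\mathrm P(D=1\mid E=1,U=k)
$$
for the risks without and with exposure. The sensitivity parameters and the bounding factor of [3] are
$$
a=\mathrm{RR}_{EU}=\max_k\frac{F_1(k)}{F_0(k)},\qquad
b=\mathrm{RR}_{UD}=\max_{g\in\{r,r^*\}}\frac{\max_k g(k)}{\min_k g(k)},\qquad
B=\frac{ab}{a+b-1}.
$$

For $0\le w\le1$, put $F_w=wF_1+(1-w)F_0$, and let $\mu_w(g)$ be the mean of a function $g$ under $F_w$. The observed risks are $p_1=\mu_1(r^*)$ and $p_0=\mu_0(r)$. The observed and standardized relative risks are
$$
\mathrm{RR}^{\rm obs}=\frac{p_1}{p_0},\qquad
\mathrm{RR}^{\rm true}_w=\frac{\mu_w(r^*)}{\mu_w(r)} .
$$
If adjustment for $U$ removes confounding, $\mathrm{RR}^{\rm true}_w$ is the causal relative risk among the exposed for $w=1$, among the unexposed for $w=0$, and in the whole population for $w=\mathrm P(E=1)$.

**Result 1** (Ding and VanderWeele [3]). *For each of these populations, and indeed for every $w\in[0,1]$,*
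$$
\mathrm{RR}^{\rm true}_w\ \ge\ \mathrm{RR}^{\rm obs}\Big/\frac{ab}{a+b-1}. \tag{1}
$$
*For any values of $a$, $b$ and $\mathrm{RR}^{\rm obs}$, some confounder attains equality.*

The reason is the following identity, in which $g$ is either $r$ or $r^*$:
$$
\boxed{\ \sum_k\{aF_0(k)-F_1(k)\}\,\{b\,g(k)-\mu_1(g)\}\;=\;ab\,\mu_0(g)-(a+b-1)\,\mu_1(g).\ } \tag{2}
$$
The first factor is nonnegative by the definition of $a$. The second is nonnegative by the definition of $b$, since a mean cannot exceed a maximum. Hence $\mu_1(g)\le B\mu_0(g)$. Applied to $r$ and to $r^*$, this gives
$$
\mu_w(r)\le (wB+1-w)\,p_0,\qquad \mu_w(r^*)\ge (wB+1-w)\,p_1/B, \tag{3}
$$
and division gives (1). Three remarks follow.

First, (2) explains the form of the bounding factor. When $a>1$, normalizing $aF_0-F_1$ gives a probability distribution $G$ with $F_0=a^{-1}F_1+(1-a^{-1})G$. So a share $1/a$ of the unexposed have the same confounder distribution as the exposed. In the remaining share, $g$ is at least $1/b$ times its mean among the exposed. Adding the two contributions gives
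$$
\frac1B=\frac1a+\Big(1-\frac1a\Big)\frac1b. \tag{4}
$$

Second, (2) shows how to attain equality: one of the two factors must vanish at each level of $U$. It suffices to take a binary confounder that is carried by all of the exposed and by a share $1/a$ of the unexposed, and that multiplies both risks by $b$. Appendix 1 checks this model, and Appendix 2 shows that it is essentially the only one.

Third, subtracting the inequalities in (3) instead of dividing them gives the bounds of [3] for the risk difference. These and the other variants are collected in Appendix 3.

## 3. Relation with Cornfield Conditions

Suppose confounding inflates the relative risk by the factor $\rho=\mathrm{RR}^{\rm obs}/\mathrm{RR}^{\rm true}_w>1$. By (4), the inequality $B\ge\rho$ of Result 1 is equivalent to
$$
\Big(1-\frac1a\Big)\Big(1-\frac1b\Big)\ \ge\ 1-\frac1\rho .
$$
Both factors on the left lie in $[0,1)$. Each must therefore be at least $1-1/\rho$, and the larger must be at least $\sqrt{1-1/\rho}$. Solving for the parameters gives
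$$
\min(a,b)\ge\rho,\qquad
\max(a,b)\ge\frac1{1-\sqrt{1-1/\rho}}=\rho+\sqrt{\rho(\rho-1)} .
$$
These are the low and high thresholds of [3]. When the causal relative risk is one, the first gives the conditions of Cornfield et al. [1] and Schlesselman [2], and the second gives the E-value [4].

## 4. Illustration

Take a hypothetical confounder with three levels, for which $a=b=2$ and $B=4/3$.

| $k$ | $F_1(k)$ | $F_0(k)$ | $r(k)$ | $r^*(k)$ | $aF_0(k)-F_1(k)$ | $b\,r(k)-\mu_1(r)$ |
|---|---|---|---|---|---|---|
| 0 | 0.1 | 0.4 | 0.10 | 0.20 | 0.7 | 0.025 |
| 1 | 0.3 | 0.3 | 0.15 | 0.30 | 0.3 | 0.125 |
| 2 | 0.6 | 0.3 | 0.20 | 0.40 | 0 | 0.225 |

Here $\mu_1(r)=0.175$ and $\mu_0(r)=0.145$. The products of the last two columns sum to $0.055$, which equals $4\times0.145-3\times0.175$, as (2) requires. The observed relative risk is $0.35/0.145\approx2.41$, so the lower bound is about $1.81$. The causal relative risk is $2$. The gap comes from levels 0 and 1, where both factors are positive.

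## 5. Discussion

The closest earlier argument is the proof of Proposition A.2 in [3], which rests on Lemmas A.1 and A.2 and Proposition A.1 there, and which follows Lee [8] in combining the two exposure groups. That proof finds the bounding factor by maximization. Identity (2) instead writes the slack in the bound as a sum of nonnegative terms, so no worst case has to be found. It also holds for any upper bounds $a$ and $b$ on the two parameters, which removes the need for a monotonicity lemma.

The devices used here are classical. Averaging a product of two nonnegative slacks is how the Bhatia–Davis variance inequality [9] is proved, and such products also give McCormick's bounds for bilinear terms [10]. The mixture behind (4) is the decomposition associated with Doeblin's minorization condition for Markov chains. The binary model attaining equality is the one suggested by maximizing Schlesselman's formula, as in Appendix 4 of the supplement to [3]. Sjölander [11, 12] showed that sharpness for a prescribed observed distribution holds only in part of the parameter space, and the condition $Bp_0\le1$ in the appendices reflects this.

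In recent work, Ohnishi and Li [13] bound a difference of means through total variation under a likelihood ratio constraint. Chen, Harhay and Li [6] and Clark [7] give proofs of the inequality $\mu_1(g)\le B\mu_0(g)$ in their own settings. I have not examined those two proofs, and the step-by-step comparison in this note is with [3].

## Appendix 1: Proof of Result 1 for a General Confounder

### Setting

Let $U$ take values in any measurable space, with conditional distributions $F_1$ and $F_0$ given $E=1$ and $E=0$. Let $r$ and $r^*$ be nonnegative measurable functions, and define $F_w$, $\mu_w(g)=\int g\,dF_w$, $p_1$, $p_0$ and the relative risks as in Section 2. Assume $0<p_0,p_1<\infty$.

For the causal interpretation, let $D(0)$ and $D(1)$ be potential outcomes, independent of $E$ given $U$, with $D=D(E)$. Then $r(u)=\mathrm P\{D(0)=1\mid U=u\}$ and $r^*(u)=\mathrm P\{D(1)=1\mid U=u\}$. This defines both risks even at levels of $U$ that occur in only one exposure group.

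Let $a,b\ge1$ be finite numbers such that
$$
F_1\le aF_0\ \text{ as measures},\qquad g(v)\le b\,g(u)\ \text{ for all }u,v\text{ and }g\in\{r,r^*\}. \tag{A.1}
$$
The parameters $\mathrm{RR}_{EU}=\sup dF_1/dF_0$ and $\mathrm{RR}_{UD}$ of [3] satisfy (A.1) by definition. Under (A.1), $r$ and $r^*$ are bounded and bounded away from zero, so every $\mu_w$ below is finite and positive.

### The bound

**Proposition A.1.** *Under (A.1), $\mathrm{RR}^{\rm true}_w\ge \mathrm{RR}^{\rm obs}/B$ for every $w\in[0,1]$, where $B=ab/(a+b-1)$.*

*Proof.* Let $g$ be $r$ or $r^*$. Averaging $g(v)\le b\,g(u)$ over $v\sim F_1$ shows that the function $bg-\mu_1(g)$ is nonnegative. The measure $aF_0-F_1$ is nonnegative and has total mass $a-1$. Therefore
$$
0\le\int\{bg-\mu_1(g)\}\,d(aF_0-F_1)=b\{a\mu_0(g)-\mu_1(g)\}-(a-1)\mu_1(g), \tag{A.2}
$$
that is, $\mu_1(g)\le B\mu_0(g)$. Consequently
$$
\mathrm{RR}^{\rm true}_w
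=\frac{w\,p_1+(1-w)\,\mu_0(r^*)}{w\,\mu_1(r)+(1-w)\,p_0}
\ge\frac{w\,p_1+(1-w)\,p_1/B}{w\,Bp_0+(1-w)\,p_0}
=\frac{p_1}{Bp_0}.\qquad\square
$$

If one parameter is infinite, $B$ is read as the other parameter. The inequality $\mu_1(g)\le B\mu_0(g)$ then follows by integrating the remaining condition in (A.1), and the last display is unchanged.

### Sharpness

**Proposition A.2.** *For all $a,b\ge1$ and $R>0$, there is a model with a binary confounder in which $\mathrm{RR}_{EU}=a$, $\mathrm{RR}_{UD}=b$, $\mathrm{RR}^{\rm obs}=R$, and $\mathrm{RR}^{\rm true}_w=R/B$ for every $w$.*

*Proof.* Choose $0<c\le\min(1,B/R)$ and any exposure prevalence in $(0,1)$. Set
$$
F_1(1)=1,\qquad F_0(1)=1/a,\qquad r(1)=c,\qquad r(0)=c/b,\qquad r^*=(R/B)\,r .
$$
Given $(E,U)$, draw $D(0)$ and $D(1)$ independently with success probabilities $r(U)$ and $r^*(U)$. The sensitivity parameters are $a$ and $b$. We have $p_1=Rc/B$, and $p_0=c/B$ by (4), so $\mathrm{RR}^{\rm obs}=R$. Since $r^*/r$ is constant, every standardized relative risk equals $R/B$.

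When $a=1$, take $U$ to be a fair coin independent of $E$ instead, so that both levels occur. Then $B=1$, and all the relative risks of $E$ on $D$ equal $R$. $\square$

For $a>1$, the choice $c=Bp_0$ and $R=p_1/p_0$ reproduces any prescribed observed risks with $Bp_0\le1$.

## Appendix 2: The Cases of Equality

Assume (A.1) with $a,b>1$, and write $L=dF_1/dF_0$.

**Proposition A.3.** *For $g\in\{r,r^*\}$ and $m=\mu_1(g)$, the equality $\mu_1(g)=B\mu_0(g)$ holds if and only if, $F_0$-almost everywhere,*
$$
(L,g)=(a,\,m)\quad\text{or}\quad (L,g)=(0,\,m/b). \tag{A.3}
$$
*Equality holds in (1) if and only if (A.3) holds for $r$ when $w>0$ and for $r^*$ when $w<1$.*

*Proof.* By (A.2), equality means that $(a-L)(bg-m)=0$ almost everywhere under $F_0$. This clearly follows from (A.3).

Conversely, suppose the product vanishes. The set $A=\{L<a\}$ has positive $F_0$-measure, because $\int L\,dF_0=1<a$, and $g=m/b$ almost everywhere on $A$. By (A.1), $g\le m$ everywhere. Since $m$ is the mean of $g$ under $F_1$, it follows that $g=m$ almost everywhere under $F_1$. As $m/b<m$, this forces $F_1(A)=0$, so $L=0$ almost everywhere on $A$. Off $A$ we have $F_1=aF_0$, so $(L,g)=(a,m)$ almost everywhere there.

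For the last assertion, the final display in the proof of Proposition A.1 uses the inequality for $r$ with weight $w$ and the inequality for $r^*$ with weight $1-w$. $\square$

Thus, for a binary outcome and $w>0$, equality requires $Bp_0=\mu_1(r)\le1$. Equality also requires levels of $U$ at which nobody is exposed. Excluding such levels does not improve the constant. In Proposition A.2, take $F_1(1)=1-\varepsilon$ and $F_0(1)=(1-\varepsilon)/a$. The parameters remain $a$ and $b$, and $\mathrm{RR}^{\rm obs}/\mathrm{RR}^{\rm true}_w\to B$ as $\varepsilon\downarrow0$.

## Appendix 3: Other Forms of the Bound

*Risk differences.* The inequalities (3) hold for general $U$, since they use only $\mu_1(g)\le B\mu_0(g)$. Subtracting them gives
$$
\mu_w(r^*)-\mu_w(r)\ \ge\ (wB+1-w)\,(p_1/B-p_0).
$$
The choices $w=1$, $w=0$ and $w=\mathrm P(E=1)$ give the three risk difference bounds of [3].

*Preventive exposures.* Suppose $F_0\le a'F_1$. Interchanging the exposure labels in Proposition A.1 gives
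$$
\mathrm{RR}^{\rm true}_w\le \mathrm{RR}^{\rm obs}\times\frac{a'b}{a'+b-1}.
$$

*Nonnegative outcomes.* Proposition A.1 does not require $r,r^*\le1$. It therefore applies, as do the two statements above, when $r$ and $r^*$ are conditional means of a nonnegative outcome.

*Averaging over measured covariates.* The marginal causal relative risk is an average of the causal relative risks within strata $C=c$, with weights proportional to $\mathrm P\{D(0)=1\mid C=c\}\,\mathrm P(dc)$. It is therefore at least the infimum of the stratum-specific lower bounds. If the causal relative risk is the same in every stratum, it is at least their supremum.
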